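\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\title{Maximal affine surface area and rotationally symmetric convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the convex subsets of a convex body $K\subset\R^d$ whose affine surface area is as large as possible. B\'ar\'any proved that there is only one such subset when $d=2$.

We first show that Schwarz symmetrization forces parallel sections of such a subset to be balls when the corresponding sections of $K$ are centered balls. Next we find a parametrization of the $O(p)\times O(q)$-invariant convex bodies in which the affine surface area becomes concave.

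With these two facts we prove uniqueness, in every dimension, for all convex bodies of revolution and for all $O(p)\times O(q)$-invariant convex bodies in $\R^{p+q}$. No regularity of $K$ and no symmetry of the subsets is assumed. We also obtain a Brunn--Minkowski inequality for the maximal value.
\end{abstract}
\subjclass[2020]{52A20, 52A40, 53A15}
\keywords{affine surface area, maximal body, limit shape, Schwarz symmetrization, body of revolution}
\maketitle

\section{Introduction}
The affine surface area of a convex body $L\subset\R^d$ is
$$\Omega(L)=\int_{\partial L}\kappa^{1/(d+1)}\,d\mathcal H^{d-1},$$
where $\kappa$ is the generalized Gauss curvature. It vanishes on polytopes, and so it is not monotone under inclusion. For a convex body $K$ we denote by $A(K)$ the largest affine surface area of a convex body contained in $K$, and we say that $L\subset K$ is \emph{maximal in $K$} if $\Omega(L)=A(K)$. A maximal body always exists, and the basic problem is whether it is unique.

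In the plane this was solved by I. B\'ar\'any. He proved in \cite{B1} that the maximal body is unique and is the limit shape of the convex lattice polygons contained in $K$. In \cite{B2} he showed that it is also the limit shape of random points of $K$ conditioned to be in convex position. The expected extensions of these theorems to higher dimensions presuppose the uniqueness of the maximal body.

For $d=3$, the regularity of maximal bodies was studied by W. Sheng, N. Trudinger and X.-J. Wang \cite{STW}. The size of $A(K)$ in high dimensions was estimated by O. Giladi, H. Huang, C. Sch\"utt and E. Werner \cite{GHSW}. The closest result on uniqueness that we know in arbitrary dimension is due to R. Schneider \cite{S2}: if $K$ is of elliptic type, then $K$ itself is its only maximal body. This does not apply to a cylinder, a cone or a product of two balls, where $\Omega(K)=0$ and the maximal body solves a free boundary problem.

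In this article we show that a convex body $K\subset\R^d$, $d\geq3$, has exactly one maximal body in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $K$ is a body of revolution, that is, it is invariant under $O(d-1)$,
\item[\rm(ii)] $K$ is a body of double revolution, that is, it is invariant under $O(p)\times O(q)$ with $p+q=d$ and $p,q\geq2$.
\end{enumerate}
This is Theorem \ref{main}. It covers the three examples above and all convex Reinhardt bodies in $\mathbb C^2$. The maximum is always taken over all convex subsets of $K$, symmetric or not. We do not settle the problem for an arbitrary convex body.

In the plane one can use the concavity of $\Omega$ under Minkowski addition. This concavity is lost in higher dimensions. In section \ref{double} we replace it as follows. A boundary point of a body of double revolution is labelled by the exponent $t$ for which it maximizes $|y|^t|z|^{1-t}$, and a suitable power of $|y|^p|z|^q$ is taken as the unknown function of $t$. The affine surface area is concave in this function, and the average of two normalized functions describes a body lying in the Minkowski average of the two given bodies.

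We must also rule out maximal bodies which are not symmetric. It is classical that symmetrization does not decrease $\Omega$. But $\Omega$ does not see the singular part of the curvature, so that the case of equality needs care. In section \ref{schwarz} we show that a maximal body can differ from its symmetral only by a displacement of the centers of its sections. We remove this displacement by proving enough regularity for the symmetric maximal body, in section \ref{revolution} for (i) and in section \ref{double} for (ii). Finally, in section \ref{final} we deduce that $A^{(d+1)/(d(d-1))}$ is concave under Minkowski addition on each of these classes.

\section{Preliminaries}\label{pre}
We collect here the facts on affine surface area which will be used later. A general reference is \cite{S1}.

A \emph{convex body} is a compact convex set with nonempty interior. We denote the unit ball of $\R^p$ by $B^p$ and the area of its boundary by $\sigma_p$. Throughout, $d\geq3$ and
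$$\theta=\frac1{d+1},\qquad \gamma=\frac{d-1}{d+1}=1-2\theta .$$
By Alexandrov's theorem a concave function $g$ has a second order Taylor expansion at almost every point. We write $D^2g$ for this pointwise Hessian. The distributional Hessian of $g$ is a negative semidefinite matrix valued measure, and $D^2g$ is the density of its absolutely continuous part.

The following results are due to Blaschke, Santal\'o, Petty, Leichtwei\ss{} and Lutwak. For general convex bodies see \cite{L}, \cite{H} and Section 10.5 of \cite{S1}.

\begin{theorem}\label{known}
\mbox{}
\begin{enumerate}
\item[\rm(i)] $\Omega(TL)=|\det T|^{\gamma}\,\Omega(L)$ for every invertible affine map $T$ of $\R^d$.
\item[\rm(ii)] $\Omega$ is upper semicontinuous for the Hausdorff metric.
\item[\rm(iii)] Let $p\geq2$ and let $C\subset\R^p$ be a convex body with Gauss curvature $k$ and with the volume of $\rho B^p$. Then
$$\int_{\partial C}k^{1/(p+1)}\,d\mathcal H^{p-1}\leq\sigma_p\,\rho^{p(p-1)/(p+1)},$$
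with equality if and only if $C$ is an ellipsoid.
\end{enumerate}
\end{theorem}

By (iii), the volumes in a maximizing sequence stay away from zero. So a maximal body exists by (ii) and Blaschke's selection theorem. Since $K+\varepsilon B^d$ lies in a homothetic copy of $K$ with ratio $1+O(\varepsilon)$, we get from (i) a constant $C=C(K)$ such that
\begin{equation}\label{eps}
\Omega(L)\leq A(K)+C\varepsilon\quad\mbox{ whenever } L\subset K+\varepsilon B^d,\ 0<\varepsilon\leq1.
\end{equation}

Let $e$ be a unit vector. The orthogonal projection $D$ of $L$ on $e^\perp$ will be called the \emph{shadow} of $L$ along $e$. There are concave functions $g_\pm$ on $D$ with
$$L=\{x+\tau e\,|\,x\in D,\ -g_-(x)\leq\tau\leq g_+(x)\}.$$
Almost every point of $\partial L$ lying over $\partial D$ is interior to a segment of $\partial L$, and $\kappa=0$ there. Hence
\begin{equation}\label{graph}
\Omega(L)=\int_D\det(-D^2g_+)^\theta\,dx+\int_D\det(-D^2g_-)^\theta\,dx .
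\end{equation}
Since $\theta<1/(d-1)$, the function $\det^\theta$ is concave on positive semidefinite matrices of size $d-1$, and strictly concave on the positive definite ones. The use of this concavity goes back to Blaschke; see also \cite{TW}.

\begin{lemma}\label{basic}
\mbox{}
\begin{enumerate}
\item[\rm(i)] If $L$ is maximal in $K$, then $\kappa>0$ almost everywhere on $\partial L$.
\item[\rm(ii)] If $L_0$ and $L_1$ are maximal in $K$ and have the same shadow along $e$, then their functions satisfy $D^2g^0_\pm=D^2g^1_\pm$ almost everywhere.
\end{enumerate}
\end{lemma}
{\bf Proof. }(i) Fix $e$, and let $E\subset D$ be the set where $\det D^2g_+=0$. Choose $R$ with $|x|\leq R$ on $D$ and add $\varepsilon(R^2-|x|^2)$ to $g_+$. The integrand in \eqref{graph} does not decrease, and on $E$ it becomes at least $(2\varepsilon)^\gamma$. So $|E|(2\varepsilon)^\gamma=O(\varepsilon)$ by \eqref{eps}, and $|E|=0$ since $\gamma<1$. The same holds for $g_-$. Letting $e$ run through a basis, we get (i).

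(ii) The functions $(g^0_\pm+g^1_\pm)/2$ define a convex body in $K$. By (i) and strict concavity, its affine surface area exceeds $A(K)$ unless the Hessians agree almost everywhere. $\qquad\square$

\section{Schwarz symmetrals of maximal bodies}\label{schwarz}
In this section $\R^d=\R^p\times\R^q$ with $p\geq2$ and $q\geq1$, and points are written as $(y,z)$. For a convex body $L$, we denote its projection on $\R^q$ by $Z$ and its section over $z\in Z$ by $L_z\subset\R^p$.

\begin{definition}
\emph{Let $\rho(z)$ be the radius of a ball with the volume of $L_z$. The} Schwarz symmetral \emph{of $L$ is}
$$L^*=\{(y,z)\,|\,z\in Z,\ |y|\leq\rho(z)\}.$$
\emph{We call $\rho$ the} radius function \emph{of $L^*$.}
\end{definition}

The function $\rho$ is concave by the Brunn--Minkowski inequality, so $L^*$ is a convex body. The inequality in the next proposition also follows from repeated Steiner symmetrization. We prove it directly in order to control the case of equality.

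\begin{proposition}\label{symm}
We have
\begin{equation}\label{radius}
\Omega(L)\leq\Omega(L^*)=\sigma_p\int_Z\rho^{(p-1)(1-\theta)}\det(-D^2\rho)^\theta\,dz .
\end{equation}
If equality holds and $\kappa>0$ almost everywhere on $\partial L$, then $L_z$ is an ellipsoid for every $z\in\inte Z$.
\end{proposition}
{\bf Proof. }As in \eqref{graph}, the part of $\partial L$ over $\partial Z$ contributes nothing. Take a point $(y,z)\in\partial L$ with $z\in\inte Z$ at which $\partial L$ has a second order expansion. The component $\nu_y$ of its outer unit normal is not zero, and $u=\nu_y/|\nu_y|$ is the normal of $L_z$ at $y$. Choose orthonormal coordinates $(y',y_p)$ in $\R^p$ with last basis vector $u$. Locally $\partial L$ is a graph $y_p=-G(y',z)$ with $G$ convex, and at our point
$$\nabla_{y'}G=0,\qquad \kappa=|\nu_y|^{d+1}\det D^2G .$$
The curvature of $\partial L_z$ at $y$ is $k=\det G_{y'y'}$. Put
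$$N=G_{zz}-G_{zy'}G_{y'y'}^{-1}G_{y'z}$$
if $k>0$, and $N=0$ if $k=0$. In both cases $N\geq0$ and $\det D^2G=k\det N$. The projection $\partial L\to\R^q$ has Jacobian $|\nu_y|$, so the coarea formula gives
\begin{equation}\label{coarea}
\Omega(L)=\int_Z\int_{\partial L_z}(k\det N)^\theta\,d\mathcal H^{p-1}\,dz .
\end{equation}
For $L^*$ we have $k=\rho^{1-p}$ and $N=-D^2\rho$. This proves the formula for $\Omega(L^*)$.

Let $h(\cdot,z)$ be the support function of $L_z$, which is concave in $z$. For $\zeta\in\R^q$ and a function $f$ of $z$, put
$$\Delta_\varepsilon f=\varepsilon^{-2}\bigl(2f(z)-f(z+\varepsilon\zeta)-f(z-\varepsilon\zeta)\bigr).$$
At a point as above with $k>0$, we claim that $\Delta_\varepsilon h(u,\cdot)\to N(\zeta,\zeta)$. Indeed, as $\varepsilon\to0$ the convex functions
$$\eta\mapsto\varepsilon^{-2}\bigl(G(y'+\varepsilon\eta,z+\varepsilon\zeta)-G(y',z)-\varepsilon\langle\nabla_zG(y',z),\zeta\rangle\bigr)$$
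converge locally uniformly to a strictly convex quadratic polynomial with minimum $N(\zeta,\zeta)/2$. So their minima converge to this number, and the claim follows.

Minkowski's first inequality \cite[Section 7.2]{S1} says that
$$\int_{\partial L_z}h(u,z')\,d\mathcal H^{p-1}\geq\sigma_p\,\rho(z)^{p-1}\rho(z'),$$
with equality for $z'=z$. Hence
$$\int_{\partial L_z}\Delta_\varepsilon h(u,\cdot)\,d\mathcal H^{p-1}\leq\sigma_p\,\rho(z)^{p-1}\Delta_\varepsilon\rho .$$
The integrand is nonnegative. So by Fatou's lemma we get, for almost every $z$,
$$\int_{\partial L_z}N\,d\mathcal H^{p-1}\leq\sigma_p\,\rho^{p-1}(-D^2\rho)$$
as quadratic forms. Since $\det^{1/q}$ is monotone, concave and homogeneous of degree one,
$$\int_{\partial L_z}(\det N)^{1/q}\,d\mathcal H^{p-1}\leq\sigma_p\,\rho^{p-1}\det(-D^2\rho)^{1/q}.$$
Note that $(p+1)\theta+q\theta=1$. By H\"older's inequality and Theorem \ref{known} (iii),
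\begin{align*}
\int_{\partial L_z}(k\det N)^\theta
&\leq\Bigl(\int_{\partial L_z}k^{1/(p+1)}\Bigr)^{(p+1)\theta}\Bigl(\int_{\partial L_z}(\det N)^{1/q}\Bigr)^{q\theta}\\
&\leq\sigma_p\,\rho^{(p-1)(1-\theta)}\det(-D^2\rho)^\theta .
\end{align*}
With \eqref{coarea} this proves \eqref{radius}.

Under the last hypothesis of the proposition, both ends of this chain are equal and positive for almost every $z$. Then $L_z$ is an ellipsoid by Theorem \ref{known} (iii). Since $L_z$ depends continuously on $z\in\inte Z$, all these sections are ellipsoids. $\qquad\square$

For the rest of this section we suppose that $K$ is invariant under $O(p)$, and we denote its radius function by $\rho_K$. If $L$ is maximal in $K$, then $L^*\subset K$, and $L^*$ is maximal by Proposition \ref{symm}.

\begin{proposition}\label{balls}
Let $L$ be maximal in $K$. Then there is a map $c:\inte Z\to\R^p$ such that
$$L_z=c(z)+\rho(z)B^p .$$
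If the distributional Hessian of $\rho$ is absolutely continuous on $\inte Z$, then $c$ is affine.
\end{proposition}
{\bf Proof. }By Lemma \ref{basic} (i) and Proposition \ref{symm},
$$L_z=\{y\,|\,\langle Q(z)(y-c(z)),y-c(z)\rangle\leq1\}$$
with $Q(z)$ positive definite. Let $e\in\R^p$ be a unit vector. The reflection of $L$ in $e^\perp$ is maximal and has the same shadow $D$ along $e$, with $g_+$ and $g_-$ exchanged. By Lemma \ref{basic} (ii), the midpoint function $m=(g_+-g_-)/2$ satisfies $D^2m=0$ almost everywhere.

The midpoints of the chords of $L_z$ parallel to $e$ lie in a hyperplane with normal $Q(z)e$. So
$$m(y',z)=\langle b(z),y'\rangle+a(z),\qquad y'\in e^\perp\cap\R^p.$$
Here $b$ is locally Lipschitz, because $m$ is locally Lipschitz on $\inte D$. Taking a mixed second difference at a point where $D^2m=0$, we find $b(z+\varepsilon\zeta)-b(z)=o(\varepsilon)$. Thus $Db=0$ almost everywhere, and $b$ is constant. This means that the direction of $Q(z)e$ does not depend on $z$. Since $e$ is arbitrary, the matrices $Q(z)$ are proportional to each other.

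Therefore $L_z=c(z)+\rho(z)E$ for one centered ellipsoid $E$ with the volume of $B^p$. Let $\beta\geq1$ be its longest semiaxis. Comparing diameters, we see that $\rho_K\geq\beta\rho$. So $K$ contains the image of $L^*$ under $(y,z)\mapsto(\beta y,z)$. Theorem \ref{known} (i) gives $\beta=1$, that is, $E=B^p$.

Now $m=\langle c,e\rangle$. The functions $\rho\pm\langle c,e\rangle=h(\pm e,\cdot)$ are concave and their sum is $2\rho$. If the distributional Hessian of $\rho$ has no singular part, the same is true for both of them, and so for $\langle c,e\rangle$. As $D^2m=0$ almost everywhere, $\langle c,e\rangle$ is affine. $\qquad\square$

\begin{proposition}\label{center}
Let $L$ be maximal in $K$. Suppose that
\begin{enumerate}
\item[\rm(i)] on $\inte Z$, the function $\rho$ is $C^1$ and its distributional Hessian is absolutely continuous,
\item[\rm(ii)] either $q=1$, or both $K$ and $L^*$ are invariant under $O(q)$.
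\end{enumerate}
Then $L=L^*$.
\end{proposition}
{\bf Proof. }By Proposition \ref{balls}, $c$ is affine and $\rho_K-\rho\geq|c|$ on $\inte Z$. Suppose that $c$ is not identically zero. Then there are $z_0\in\R^q$ and $\delta>0$ such that
\begin{equation}\label{kink}
\rho_K(z)-\rho(z)\geq\delta|z-z_0|\quad\mbox{ on }\inte Z .
\end{equation}
This is clear if $c$ is constant or if $q=1$. In the remaining case $\rho_K-\rho$ is radial, and we can take $z_0=0$ and $\delta=\|Dc\|$.

We claim that $\rho_K-\rho\geq\ell$ for an affine function $\ell$ which is positive on $\inte Z$. If $z_0\notin\inte Z$, we obtain $\ell$ from \eqref{kink} by separating $z_0$ from $\inte Z$. If $z_0\in\inte Z$, then $\rho_K(z_0)>\rho(z_0)$. For otherwise \eqref{kink} and (i) would give
$$\rho_K(z_0+\zeta)+\rho_K(z_0-\zeta)-2\rho_K(z_0)\geq2\delta|\zeta|-o(|\zeta|),$$
which is impossible for a concave function. So in this case a small positive constant serves as $\ell$.

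The body with radius function $\rho+\ell$ lies in $K$. By \eqref{radius} its affine surface area is larger than $\Omega(L^*)=A(K)$, a contradiction. Hence $c=0$. $\qquad\square$

\section{Bodies of revolution}\label{revolution}
In this section $p=d-1$ and $q=1$. We first compare two invariant bodies, and then verify the regularity required in Proposition \ref{center}.

\begin{lemma}\label{mean1}
Let $L_0$ and $L_1$ be $O(d-1)$-invariant convex bodies whose shadows along the axis have radii $R_0$ and $R_1$, and let $0<\lambda<1$. Then $(1-\lambda)L_0+\lambda L_1$ contains a convex body $L_\lambda$ with
$$\Omega(L_\lambda)\geq\Omega(L_0)^{1-\lambda}\Omega(L_1)^\lambda .$$
The inequality is strict if the right hand side is positive and $R_0\neq R_1$.
\end{lemma}
{\bf Proof. }Put $R=(1-\lambda)R_0+\lambda R_1$, and define $L_\lambda$ over the shadow $RB^{d-1}$ by
$$g_\pm(Rx)=(1-\lambda)g^0_\pm(R_0x)+\lambda g^1_\pm(R_1x),\qquad|x|\leq1 .$$
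The inclusion is clear. By the concavity of \eqref{graph} and Theorem \ref{known} (i),
\begin{align*}
\Omega(L_\lambda)&\geq(1-\lambda)(R/R_0)^{p\gamma}\Omega(L_0)+\lambda(R/R_1)^{p\gamma}\Omega(L_1)\\
&\geq\bigl(R/(R_0^{1-\lambda}R_1^\lambda)\bigr)^{p\gamma}\,\Omega(L_0)^{1-\lambda}\Omega(L_1)^\lambda .
\end{align*}
The first factor is at least $1$, and equals $1$ only if $R_0=R_1$. $\qquad\square$

\begin{lemma}\label{reg1}
Let $\rho$ be the radius function of an $O(d-1)$-invariant maximal body in $K$. Then the measure $\rho''$ has no singular part on $\inte Z$. In particular $\rho$ is $C^1$ there.
\end{lemma}
{\bf Proof. }Suppose that the singular part of $-\rho''$ has mass $\mu>0$ on a compact interval $J\subset\inte Z$. Let $f$ be a concave function on $\R$ such that $-f''$ is the restriction of this singular part to $J$. Then $\rho-f$ is concave. For small $\varepsilon>0$ define a concave function on $Z$ by
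$$\rho_\varepsilon(z)=\rho(z)-f(z)+\frac1{2\varepsilon}\int_{z-\varepsilon}^{z+\varepsilon}f+\mu\varepsilon .$$
We have $\rho\leq\rho_\varepsilon\leq\rho+\mu\varepsilon$. If $a$ is the density of the absolutely continuous part of $-\rho''$, then that of $-\rho_\varepsilon''$ is $a+b_\varepsilon$, where
$$0\leq b_\varepsilon\leq\frac{\mu}{2\varepsilon},\qquad\int b_\varepsilon=\mu .$$
All the $b_\varepsilon$ are supported in one compact interval $J'\subset\inte Z$. Put $M=1+\int_{J'}a$. The subset of $J'$ where $a>M/\varepsilon$ has measure at most $\varepsilon$, so it carries at most half of the integral of $b_\varepsilon$. On its complement,
$$(a+b_\varepsilon)^\theta-a^\theta\geq\theta\,b_\varepsilon\Bigl(\frac{M+\mu}{\varepsilon}\Bigr)^{\theta-1}.$$
Since $\rho$ has a positive minimum on $J'$, formula \eqref{radius} shows that the affine surface area increases by at least a constant times $\varepsilon^{1-\theta}$. This contradicts \eqref{eps}. $\qquad\square$

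\begin{theorem}\label{thm-rev}
Every $O(d-1)$-invariant convex body $K\subset\R^d$ has a unique maximal body.
\end{theorem}
{\bf Proof. }Let $L$ be maximal. Applying Lemma \ref{reg1} to $L^*$ and then Proposition \ref{center}, we get $L=L^*$. So every maximal body is invariant.

Let $L_0$ and $L_1$ be maximal. They have the same shadow along the axis by Lemma \ref{mean1}, and $D^2g^0_\pm=D^2g^1_\pm$ by Lemma \ref{basic} (ii). The Hessian of a radial function $g(|x|)$ has the eigenvalue $g'(|x|)/|x|$ on $x^\perp$. Hence $g^1_\pm-g^0_\pm$ are constants. By Lemma \ref{basic} (i), neither boundary contains a piece of a cylinder, so that $g^i_++g^i_-=0$ on the boundary of the shadow. Thus $L_1$ is a translate of $L_0$ along the axis.

If the translation is not zero, then $K$ contains the sum of $L_0$ and a segment of the axis. This sum contains a copy of $L_0$ stretched along the axis by a factor greater than $1$, contrary to Theorem \ref{known} (i). $\qquad\square$

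\section{Bodies of double revolution}\label{double}
In this section $p,q\geq2$, and invariant means invariant under $O(p)\times O(q)$. Two invariant bodies need not have homothetic shadows in any direction, so the construction of Lemma \ref{mean1} is not available. We proceed in three steps.
\begin{enumerate}
\item[\rm(I)] Up to scalings of the two factors, invariant bodies correspond to measurable functions $\omega:(0,1)\to[0,1]$.
\item[\rm(II)] A weighted average of two such functions gives the analogue of Lemma \ref{mean1}.
\item[\rm(III)] The function of a maximal body satisfies $0<\omega\leq1-\theta$, which yields the regularity needed in Proposition \ref{center}.
\end{enumerate}

\subsection{A parametrization of invariant bodies}
The \emph{profile} of an invariant convex body $L$ is
$$P=\{(|y|,|z|)\,|\,(y,z)\in L\}\subset[0,\infty)^2 .$$
Profiles are exactly the convex bodies in the quadrant which contain $[0,R]\times[0,S]$ whenever they contain $(R,S)$. For $0<t<1$, the function $R^tS^{1-t}$ attains its maximum on $P$ at a unique point $(r(t),s(t))$. Both coordinates of this point are positive, and differentiating along segments of $P$ we get
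\begin{equation}\label{support}
\frac{t}{r(t)}\,R+\frac{1-t}{s(t)}\,S\leq1\quad\mbox{ for all }(R,S)\in P .
\end{equation}
Put
$$\Phi(t)=t\log r(t)+(1-t)\log s(t).$$
The coordinatewise logarithms of the points of $P\cap(0,\infty)^2$ form a closed convex set, which is stable under decreasing the coordinates. Its support function at $(t,1-t)$ is $\Phi(t)$. Hence for two invariant bodies
\begin{equation}\label{order}
L_0\subset L_1\quad\mbox{ if and only if }\quad\Phi_0\leq\Phi_1\mbox{ on }(0,1).
\end{equation}
The passage to logarithmic coordinates is a standard device for unconditional bodies; see \cite{CFM} and \cite{Sa}.

\begin{lemma}\label{param}
\mbox{}
\begin{enumerate}
\item[\rm(i)] The functions $r$ and $s$ are locally Lipschitz, and there is a measurable function $\omega:(0,1)\to[0,1]$ such that almost everywhere
\begin{equation}\label{ode}
\frac{r'}{r}=\frac{\omega}{t},\qquad\frac{s'}{s}=-\frac{\omega}{1-t}.
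\end{equation}
\item[\rm(ii)] Conversely, for any such $\omega$, every positive locally Lipschitz solution of \eqref{ode} comes from a unique invariant convex body.
\end{enumerate}
\end{lemma}
{\bf Proof. }(i) For $t<t'$ put $a=r(t')/r(t)$ and $b=s(t')/s(t)$. Then $a^tb^{1-t}\leq1\leq a^{t'}b^{1-t'}$, which gives $b\leq1\leq a$. So $r$ is nondecreasing and $s$ is nonincreasing.

By \eqref{support}, the point $(t/r(t),(1-t)/s(t))$ lies in the profile of the polar body. It maximizes $R^tS^{1-t}$ on that profile, by the inequality of arithmetic and geometric means. Applying what we have just proved to the polar body, we see that $t/r$ is nondecreasing and $(1-t)/s$ is nonincreasing. These four monotonicity properties show that $\log r$ and $\log s$ are locally Lipschitz, and that $\omega=tr'/r$ lies in $[0,1]$. Finally, $\tau\mapsto t\log r(\tau)+(1-t)\log s(\tau)$ is largest at $\tau=t$, and this gives the second equation.

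(ii) Define $P$ as the set of points of the quadrant satisfying the inequality in \eqref{support} for all $t$. Fix $t$, and let $F(\tau)$ be the left hand side of that inequality at $(r(\tau),s(\tau))$. Then
$$F'(\tau)=\omega(\tau)\left(\frac{t/r(t)}{\tau/r(\tau)}-\frac{(1-t)/s(t)}{(1-\tau)/s(\tau)}\right).$$
By \eqref{ode}, $\tau/r(\tau)$ is nondecreasing and $(1-\tau)/s(\tau)$ is nonincreasing. So $F'\geq0$ for $\tau<t$ and $F'\leq0$ for $\tau>t$, and $F\leq F(t)=1$. Thus $P$ is a profile containing the curve $(r,s)$. The point $(r(t),s(t))$ maximizes $R^tS^{1-t}$ on $P$, again by the inequality of the means. Uniqueness follows from \eqref{order}. $\qquad\square$

We put
$$\varphi(\omega)=\omega^{1-\theta}(1-\omega)^\theta,\qquad d\pi=\sigma_p\sigma_q\,t^{p\theta-1}(1-t)^{q\theta-1}\,dt .$$
The function $\varphi$ is strictly concave on $[0,1]$, and is largest at $1-\theta$.

\begin{lemma}\label{formula}
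For every invariant convex body $L$,
$$\Omega(L)=\int_0^1(r^ps^q)^\gamma\,\varphi(\omega)\,d\pi .$$
\end{lemma}
{\bf Proof. }Write the radius function as $\rho(z)=f(|z|)$, with $f$ concave and nonincreasing on $[0,S_0]$. By \eqref{radius},
$$\Omega(L)=\sigma_p\sigma_q\int_0^{S_0}f^{(p-1)(1-\theta)}(-f'')^\theta(-f'/S)^{(q-1)\theta}S^{q-1}\,dS .$$
We have $s(0+)=S_0$ and $r(1-)=\max f$. So $f$ is constant on $[0,s(1-)]$, and this interval contributes nothing. On the rest we substitute $S=s(t)$, which is monotone and locally Lipschitz. Then $f(s(t))=r(t)$. By \eqref{support}, $-w(t)$ is a supergradient of $f$ at $s(t)$, where
\begin{equation}\label{slope}
w=\frac{(1-t)r}{ts},\qquad\frac{w'}{w}=-\frac{1-\omega}{t(1-t)} .
\end{equation}
Only the set where $s'\neq0$, that is, where $\omega>0$, matters in the substitution. At almost every $t$ in this set, $f$ is twice differentiable at $s(t)$, and
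$$-f'=w,\qquad-f''=\frac{w'}{s'}=\frac{w(1-\omega)}{ts\,\omega}.$$
Therefore the integrand with respect to $dt$ is
$$r^{(p-1)(1-\theta)}\Bigl(\frac{(1-t)r}{ts^2}\Bigr)^{q\theta}\Bigl(\frac{1-\omega}{t\omega}\Bigr)^{\theta}\frac{s^q\omega}{1-t}.$$
Since $(p-1)(1-\theta)+q\theta=p\gamma$ and $(q+1)\theta=1-p\theta$, we get the desired formula. $\qquad\square$

\begin{remark}
The two factors of $\varphi$ come from the cone measures of $L$ and of its polar body. The general expression of $\Omega$ in terms of these two measures can be found in \cite{W}.
\end{remark}

\begin{example}
A constant $\omega\in(0,1]$ gives the body $|y|^{1/\omega}+|z|^{1/\omega}\leq1$, which lies in $B^p\times B^q$. Its affine surface area is
$$\sigma_p\sigma_q\,\varphi(\omega)\,\mathrm B\bigl(p(\gamma\omega+\theta),\,q(\gamma\omega+\theta)\bigr),$$
where $\mathrm B$ is the beta function. For $p=q=2$, the logarithmic derivative of this expression at $\omega=1/2$ is $-2\gamma$. So the inscribed ball is not maximal in the bidisc.
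\end{example}

\subsection{An average of two invariant bodies}
Let $\alpha=p/d$. To an invariant body we associate
$$m=\bigl(r(\alpha)^ps(\alpha)^q\bigr)^\gamma,\qquad v=(r^ps^q)^\gamma/m .$$
By \eqref{ode} and Lemma \ref{formula},
\begin{equation}\label{v}
v'=\frac{\gamma d\,(\alpha-t)}{t(1-t)}\,\omega v,\qquad v(\alpha)=1,\qquad\Omega(L)=m\int_0^1v\,\varphi(\omega)\,d\pi .
\end{equation}
The next lemma shows that, when $r(\alpha)$ and $s(\alpha)$ are fixed, $\Phi$ depends on $v$ in a decreasing and convex way.

\begin{lemma}\label{kernel}
For $0<t<1$,
$$\Phi(t)=t\log r(\alpha)+(1-t)\log s(\alpha)+\frac{t-\alpha}{\gamma d}\int_\alpha^t\frac{-\log v(\tau)}{(\tau-\alpha)^2}\,d\tau .$$
\end{lemma}
{\bf Proof. }By \eqref{ode}, $\Phi'=\log(r/s)$. So the first two terms on the right form the tangent line of $\Phi$ at $\alpha$. Let $\Psi$ be the difference between $\Phi$ and this tangent line. Then
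$$\Psi+(\alpha-t)\Psi'=\alpha\log\frac{r}{r(\alpha)}+(1-\alpha)\log\frac{s}{s(\alpha)}=\frac{\log v}{\gamma d},$$
that is,
$$\Bigl(\frac{\Psi}{t-\alpha}\Bigr)'=\frac{-\log v}{\gamma d\,(t-\alpha)^2}.$$
The right hand side is bounded near $\alpha$ by \eqref{v}, and $\Psi/(t-\alpha)$ tends to $0$ at $\alpha$. Integration completes the proof. $\qquad\square$

\begin{proposition}\label{mean2}
Let $L_0$ and $L_1$ be invariant convex bodies and $0<\lambda<1$. Then $(1-\lambda)L_0+\lambda L_1$ contains an invariant convex body $L_\lambda$ with
$$\Omega(L_\lambda)\geq\Omega(L_0)^{1-\lambda}\Omega(L_1)^\lambda .$$
If equality holds, then $L_1=TL_0$ for a map $T(y,z)=(ay,bz)$ with $a,b>0$.
\end{proposition}
{\bf Proof. }Put
\begin{equation}\label{average}
v_\lambda=(1-\lambda)v_0+\lambda v_1,\qquad\omega_\lambda=\frac{(1-\lambda)v_0\omega_0+\lambda v_1\omega_1}{v_\lambda}.
\end{equation}
Since $0\leq\omega_\lambda\leq1$, Lemma \ref{param} (ii) gives an invariant body $L_\lambda$ with this function and with
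$$r_\lambda(\alpha)=r_0(\alpha)^{1-\lambda}r_1(\alpha)^\lambda,\qquad s_\lambda(\alpha)=s_0(\alpha)^{1-\lambda}s_1(\alpha)^\lambda .$$
The pair $(v_\lambda,\omega_\lambda)$ solves the initial value problem in \eqref{v}. So $v_\lambda$ is the function associated to $L_\lambda$, and $m_\lambda=m_0^{1-\lambda}m_1^\lambda$.

By Lemma \ref{kernel} and the convexity of $-\log$, we have $\Phi_\lambda\leq(1-\lambda)\Phi_0+\lambda\Phi_1$. The profile of $(1-\lambda)L_0+\lambda L_1$ contains the points $(1-\lambda)(r_0,s_0)+\lambda(r_1,s_1)$, so its function $\Phi$ is at least $(1-\lambda)\Phi_0+\lambda\Phi_1$. The inclusion now follows from \eqref{order}.

On the other hand, the concavity of $\varphi$ gives
$$v_\lambda\varphi(\omega_\lambda)\geq(1-\lambda)v_0\varphi(\omega_0)+\lambda v_1\varphi(\omega_1),$$
with equality only where $\omega_0=\omega_1$. Hence
$$\Omega(L_\lambda)\geq m_0^{1-\lambda}m_1^\lambda\Bigl((1-\lambda)\frac{\Omega(L_0)}{m_0}+\lambda\frac{\Omega(L_1)}{m_1}\Bigr)\geq\Omega(L_0)^{1-\lambda}\Omega(L_1)^\lambda .$$
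In the case of equality $\omega_0=\omega_1$ almost everywhere, and so $r_1/r_0$ and $s_1/s_0$ are constant by \eqref{ode}. $\qquad\square$

\begin{corollary}\label{inv-unique}
A convex body $K$ has at most one invariant maximal body.
\end{corollary}
{\bf Proof. }If $L_0$ and $L_1$ are invariant and maximal, then $L_1=TL_0$ by Proposition \ref{mean2}, and $a^pb^q=1$ by Theorem \ref{known} (i). The body $\frac12(I+T)L_0$ lies in $K$, and
$$\det\tfrac12(I+T)=\Bigl(\frac{1+a}2\Bigr)^p\Bigl(\frac{1+b}2\Bigr)^q>1$$
unless $a=b=1$. So $L_0=L_1$. $\qquad\square$

\subsection{Regularity and uniqueness}

\begin{lemma}\label{bounds}
Let $K$ be invariant and let $L$ be an invariant maximal body in $K$. Then $0<\omega\leq1-\theta$ almost everywhere.
\end{lemma}
{\bf Proof. }Replace $\omega$ by $\min(\omega,1-\theta)$, keeping $r(\alpha)$ and $s(\alpha)$. By \eqref{v}, the new function $v$ is at least the old one on both sides of $\alpha$. So the new body lies in $L$, by Lemma \ref{kernel} and \eqref{order}. Moreover $\varphi(\omega)$ strictly increases wherever $\omega>1-\theta$. By maximality this set has measure zero.

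Now suppose that $E=\{\omega=0\}$ has positive measure. Apply \eqref{average} to $L_0=L$ and a centered ball $L_1\subset K$, for which $\omega_1=1/2$. Outside $E$ we have $v_\lambda\varphi(\omega_\lambda)\geq(1-\lambda)v_0\varphi(\omega_0)$. On $E$ we have $\varphi(\omega_0)=0$, while
$$v_\lambda\varphi(\omega_\lambda)=(v_\lambda\omega_\lambda)^{1-\theta}(v_\lambda-v_\lambda\omega_\lambda)^\theta\geq(\lambda v_1/2)^{1-\theta}\bigl((1-\lambda)v_0\bigr)^\theta .$$
Since $m_\lambda=m_0+O(\lambda)$, there are $c,C>0$ such that
$$\Omega(L_\lambda)\geq\Omega(L)+c\lambda^{1-\theta}-C\lambda$$
for small $\lambda$. This is impossible, because $L_\lambda\subset K$. $\qquad\square$

\begin{lemma}\label{reg2}
Let $K$ and $L$ be as in Lemma \ref{bounds}. Then the radius function of $L$ satisfies condition {\rm(i)} of Proposition \ref{center}. The same is true with the two factors of $\R^p\times\R^q$ exchanged.
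\end{lemma}
{\bf Proof. }We use the notation of the proof of Lemma \ref{formula}. By Lemma \ref{basic} (i), $f$ is not constant on any interval, and so $s(1-)=0$. By Lemma \ref{bounds}, $s'<0$ almost everywhere. Hence $s:(0,1)\to(0,S_0)$ is a bijection with a locally absolutely continuous inverse. Since $w$ is locally Lipschitz, $f'=-w\circ s^{-1}$ is locally absolutely continuous on $(0,S_0)$.

The bound $\omega\leq1-\theta$ and \eqref{slope} give $w=O((1-t)^\theta)$ as $t\to1$. So $f'(0+)=0$, and $\rho(z)=f(|z|)$ is $C^1$ for $|z|<S_0$. Its distributional Hessian is absolutely continuous away from the origin. It has no atom at the origin, because $\nabla\rho$ is continuous. The last assertion follows by symmetry. $\qquad\square$

\begin{theorem}\label{thm-double}
Every $O(p)\times O(q)$-invariant convex body $K\subset\R^{p+q}$ has a unique maximal body.
\end{theorem}
{\bf Proof. }Let $L$ be maximal in $K$. Let $L'$ be its Schwarz symmetral in the variable $y$, and $L''$ the Schwarz symmetral of $L'$ in the variable $z$. Both are maximal by Proposition \ref{symm}, and $L''$ is invariant. By Lemma \ref{reg2}, Proposition \ref{center} applies to $L'$ with the two factors exchanged. So $L'=L''$. Now the symmetral of $L$ is invariant, and the same two results give $L=L'$. Thus every maximal body is invariant, and Corollary \ref{inv-unique} completes the proof. $\qquad\square$

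\section{The maximal body and the function $A$}\label{final}
Affine maps send maximal bodies to maximal bodies by Theorem \ref{known} (i). So Theorems \ref{thm-rev} and \ref{thm-double} give our main result.

\begin{theorem}\label{main}
Let $K\subset\R^d$, $d\geq3$, be affinely equivalent to a convex body which is invariant under one of the following groups:
\begin{enumerate}
\item[\rm(i)] $O(d-1)$,
\item[\rm(ii)] $O(p)\times O(q)$, where $p+q=d$ and $p,q\geq2$.
\end{enumerate}
Then there is exactly one convex body $\widehat K\subset K$ with $\Omega(\widehat K)=A(K)$.
\end{theorem}

The following consequence is the form in which uniqueness enters a limit shape theorem.

\begin{corollary}
Let $K$ be as in Theorem \ref{main}. For every $\varepsilon>0$ there is $\delta>0$ such that each convex body $L\subset K$ with $\Omega(L)>A(K)-\delta$ is within Hausdorff distance $\varepsilon$ of $\widehat K$.
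\end{corollary}
{\bf Proof. }By Theorem \ref{known} (ii) and (iii), every accumulation point of a maximizing sequence is a maximal body, and so it equals $\widehat K$. The assertion follows from Blaschke's selection theorem. $\qquad\square$

\begin{corollary}
Let $K_0$ and $K_1$ be convex bodies invariant under the same group from Theorem \ref{main}. Then
$$A(K_0+K_1)^{\frac{d+1}{d(d-1)}}\geq A(K_0)^{\frac{d+1}{d(d-1)}}+A(K_1)^{\frac{d+1}{d(d-1)}} .$$
\end{corollary}
{\bf Proof. }The function $A$ is homogeneous of degree $d\gamma$. Put $a_i=A(K_i)^{1/(d\gamma)}$ and $\lambda=a_1/(a_0+a_1)$. The maximal bodies of $K_0/a_0$ and $K_1/a_1$ are invariant and have affine surface area $1$. Applying Lemma \ref{mean1} or Proposition \ref{mean2} to them, we get $A\bigl((K_0+K_1)/(a_0+a_1)\bigr)\geq1$. $\qquad\square$

\begin{thebibliography}{99}
\bibitem{B1} I. B\'ar\'any, \emph{Affine perimeter and limit shape}, J. Reine Angew. Math. \textbf{484} (1997), 71--84.
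\bibitem{B2} I. B\'ar\'any, \emph{Sylvester's question: the probability that $n$ points are in convex position}, Ann. Probab. \textbf{27} (1999), 2020--2034.
\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi and B. Maurey, \emph{The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems}, J. Funct. Anal. \textbf{214} (2004), 410--427.
\bibitem{GHSW} O. Giladi, H. Huang, C. Sch\"utt and E. M. Werner, \emph{Constrained convex bodies with extremal affine surface areas}, arXiv:1908.07897.
\bibitem{H} D. Hug, \emph{Contributions to affine surface area}, Manuscripta Math. \textbf{91} (1996), 283--301.
\bibitem{L} E. Lutwak, \emph{Extended affine surface area}, Adv. Math. \textbf{85} (1991), 39--68.
\bibitem{Sa} C. Saroglou, \emph{Remarks on the conjectured log-Brunn--Minkowski inequality}, Geom. Dedicata \textbf{177} (2015), 353--365.
\bibitem{S1} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.
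\bibitem{S2} R. Schneider, \emph{Affine surface area and convex bodies of elliptic type}, Period. Math. Hungar. \textbf{69} (2014), 120--125.
\bibitem{STW} W. Sheng, N. S. Trudinger and X.-J. Wang, \emph{Enclosed convex hypersurfaces with maximal affine area}, Math. Z. \textbf{252} (2006), 497--510.
\bibitem{TW} N. S. Trudinger and X.-J. Wang, \emph{The affine Plateau problem}, J. Amer. Math. Soc. \textbf{18} (2005), 253--289.
\bibitem{W} E. M. Werner, \emph{R\'enyi divergence and $L_p$-affine surface area for convex bodies}, Adv. Math. \textbf{230} (2012), 1040--1059.
\end{thebibliography}

\end{document}
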